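\documentclass[]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}

\begin{document}

\title[Bundle Constructions in All Dimensions]{Bundle Constructions of \\ Calibrated Submanifolds in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

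\subjclass[2020]{53C38, 53C42}

\begin{abstract}
We extend the Ionel--Karigiannis--Min-Oo bundle construction of Cayley submanifolds from surfaces in $\R^4$ to surfaces in $\R^n$. The spinor bundle of $\R^n$ carries a parallel calibration for which the two natural eigenbundles over a surface are calibrated exactly when the surface is minimal. A second construction gives calibrated sub-bundles of rank $2$ in every codimension, and this rank cannot be lowered when $n \geq 5$. No such construction exists for bases of higher dimension: over a generic minimal hypersurface of dimension at least $3$, every sub-bundle with minimal total space is a product.
\end{abstract}

\maketitle

\section{Introduction} \label{introsec}

Calibrated submanifolds were introduced by Harvey and Lawson~\cite{HL}. They minimize volume, which most minimal submanifolds do not. Nevertheless, a minimal submanifold $M^p \subset \R^n$ is sometimes the zero section of a vector bundle whose total space is calibrated in a larger Euclidean space. The first instance appears in~\cite{HL}: the conormal bundle of an austere submanifold is special Lagrangian. Minimal surfaces are austere, so each minimal surface in $\R^n$ carries a calibrated bundle of rank $n-2$.

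Ionel, Karigiannis and Min-Oo~\cite{IKM} found two more constructions that apply to all minimal surfaces in $\R^4$. One gives an associative line bundle inside $\wedge^2_-(\R^4)$, and the other gives two Cayley bundles of rank $2$ inside the negative spinor bundle. Karigiannis and Min-Oo~\cite{KM} carried these over to the Bryant--Salamon manifolds. Karigiannis and Leung~\cite{KL}, and in the curved case Merkel~\cite{Me}, showed that the fibres may be translated by a holomorphic section. In all of these associative and Cayley constructions the surface lies in a $4$-manifold, and the proofs use the algebra of $\mathrm G_2$ or $\mathrm{Spin}(7)$. We recall the results of~\cite{IKM} in Section~\ref{reviewsec}.

In this paper we remove the restriction on the codimension, and determine all dimensions and ranks for which a construction of this kind exists. In Theorem~\ref{comassthm} we find a parallel calibration on the spinor bundle of $\R^n$, for every $n \geq 3$, which is the Cayley form when $n=4$. Theorem~\ref{spinorthm} says that the two eigenbundles of Clifford multiplication by the tangent plane of a surface are calibrated if and only if the surface is minimal. The rank of these bundles grows with $n$. In Theorem~\ref{cayleythm} we extend the Cayley construction in a second way, which keeps the rank equal to $2$ and also works for minimal surfaces in $\CP^N$. In particular, every properly embedded oriented minimal surface in $\R^n$ is a linear section of a properly embedded volume-minimizing $4$-fold.

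The limits of the method are found in Section~\ref{obstructionsec}. In Theorem~\ref{linethm} we show that the associative bundles of~\cite{IKM} are the only line bundles over a surface in $\R^4$ that are calibrated by any parallel form, and we give a complete minimal surface in $\R^5$ which has no such line bundle. For $p \geq 3$ the obstruction does not involve calibrations at all. By Theorem~\ref{genericthm}, over a generic minimal hypersurface only product bundles have minimal total space, whatever the rank and the ambient dimension. Both obstructions are local, and neither assumes that the fibre is determined by the tangent space of the base.

These results are combined in Theorem~\ref{rangethm}. \emph{Let $2 \leq p < n$. Every oriented minimal $M^p \subset \R^n$ is the base of a rank $k$ sub-bundle calibrated by a parallel form if and only if $p=2$ and either $k \geq 2$, or $k=1$ and $n \leq 4$.}

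Several of our tools come from earlier work. That squares of spinors are calibrations is the starting point of Dadok and Harvey~\cite{DH}. Our form is such a square plus a multiple of a power of the K\"ahler form, and the new point is that the sum still has comass one. The calibration in the rank $2$ construction is due to Bryant and Harvey~\cite{BH}, and has recently been studied by Aslan, Karigiannis and Madnick~\cite{AKM}. In $\R^8$ our examples belong to the class of $2$-ruled Cayley $4$-folds investigated by Lotay~\cite{L} and Fox~\cite{F}. The proof of Theorem~\ref{genericthm} uses standard differential algebra~\cite{J, Ko}, which is collected in Appendix~\ref{algebrasec}.

\section{The Second Fundamental Form for Sub-Bundles of $M^p \times W$} \label{computationssec}

We begin with notation and two general lemmas. Let $x : M^p \to \R^n$ be an immersion of an oriented manifold, with induced metric $g$ and second fundamental form $A_{ij} = (\partial_i \partial_j x)^N$. Repeated indices are summed. A \emph{sub-bundle over $M$} is a smooth vector sub-bundle $V \subset M \times W$, where $W$ is any finite-dimensional Euclidean space. Its total space is immersed in $\R^n \oplus W$ by $(q,v) \mapsto (x(q),v)$. Ranks are real unless we say otherwise. All calibrations on a Euclidean space are parallel, that is, they have constant coefficients.

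We may regard $V$ as a map from $M$ to a Grassmannian of $W$. Its differential $B$ takes values in $\Hom(V,V^\perp)$, and is given by $B_X v = (\partial_X v)^\perp$ for any section $v$ of $V$. Orthogonal projection defines connections on $V$ and $V^\perp$, and $\nabla_i B_j = \nabla_j B_i$ is the Hessian of this map. The tangent space of the total space at $(q,v)$ is the orthogonal sum
\begin{equation} \label{tangenteq}
\{ X + B_X v : X \in T_q M \} \oplus V_q ,
\end{equation}
and the metric on the first summand is $(g_v)_{ij} = g_{ij} + \langle B_i v, B_j v \rangle$.

\begin{lemma} \label{minimallemma}
The total space of $V$ is minimal if and only if
\begin{equation} \label{minimaleq}
g_v^{ij} A_{ij} = 0 \qquad \text{and} \qquad g_v^{ij} (\nabla_i B_j) v = 0
\end{equation}
for all $v \in V$. In that case $M$ is minimal and $g^{ij} \nabla_i B_j = 0$. Thus $V$ is a harmonic map, and in particular it is real analytic.
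\end{lemma}
\begin{proof}
Choose normal coordinates at $q$ and an orthonormal frame $v_a$ of $V$ whose covariant derivative vanishes at $q$. Parametrize the total space by $\Psi = (x, t_a v_a)$. Over $q$ the metric is block diagonal, the second derivatives of $\Psi$ in $t$ vanish, and $\partial_i \partial_j \Psi \equiv (A_{ij}, (\nabla_i B_j) v)$ modulo $V_q$. Minimality therefore says that the $g_v$-trace of this last expression is tangent. By~\eqref{tangenteq}, a tangent vector which lies in $N_q M \oplus V_q^\perp$ is zero. This gives~\eqref{minimaleq}. The remaining equations are its lowest order terms in $v$.
\end{proof}

We regard an oriented Euclidean $2$-plane as a complex line, and an oriented immersed surface as a Riemann surface.

\begin{lemma} \label{complexlemma}
Let $W$ be Hermitian, and let $\phi$ be a calibration on $\R^n \oplus W$ which calibrates all complex $(m+1)$-planes in $W$. Suppose that $\phi$ calibrates $P \oplus V$, where $P \subset \R^n$ is an oriented $2$-plane and $V \subset W$ is a complex $m$-plane. If $T : P \to V^\perp$ is real linear, then $\operatorname{graph}(T) \oplus V$ is calibrated if and only if $T$ is complex linear.
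\end{lemma}
\begin{proof}
On $P \oplus V^\perp$ write $\phi(X \wedge Y \wedge V) = \langle JX, Y \rangle$, using the real inner product. Then $\|J\| \leq 1$. For a unit vector $X$ in $P$ or in $V^\perp$ we have $\langle JX, iX \rangle = 1$, so $JX = iX$. Hence $J = i$ on all of $P \oplus V^\perp$, and the planes on which this $2$-form equals $1$ are the complex lines.
\end{proof}

\begin{rmk} \label{twistrmk}
Let $V$ be a complex sub-bundle over a surface, with $T_q M \oplus V_q$ calibrated by such a $\phi$ for all $q$. Translate the fibres by a section $\chi$ of $V^\perp \cong W/V$. The tangent spaces of $V + \chi$ are as in the lemma, with $T X = \nabla_X \chi + B_X v$. So $V + \chi$ is calibrated if and only if $V$ is a holomorphic sub-bundle and $\chi$ is a holomorphic section of $W/V$.
\end{rmk}

\section{The Ionel--Karigiannis--Min-Oo Bundle Constructions} \label{reviewsec}

Let $M^2 \subset \R^4$ have oriented orthonormal tangent frame $e_1, e_2$, and write
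\begin{equation} \label{gausseq}
\tau = e_1 \wedge e_2 = \tfrac{1}{\sqrt 2} (n_+ + n_-), \qquad n_\pm \in \wedge^2_\pm \R^4, \quad |n_\pm| = 1 .
\end{equation}
Let $E_\pm$ be the line bundle spanned by $n_\pm$. Reversing the orientation of $\R^4$ exchanges the two. Clifford multiplication by $e_1 \cdot e_2$ splits the negative spinors along $M$ into two eigenbundles of rank $2$.

\begin{prop}[Ionel, Karigiannis and Min-Oo~\cite{IKM}] \label{IKMprop}
The total space of $E_-$ is associative in $\R^7$ if and only if $M$ is minimal. The total space of either eigenbundle is Cayley in $\R^8$ if and only if $M$ is minimal.
\end{prop}

\begin{rmk}
To speak of eigenbundles one needs a complex structure on the spinors. In~\cite{IKM} it is a unit quaternion attached to the tangent plane, and with that choice the Cayley submanifolds are cylinders or lie in a hyperplane. We use one constant complex structure throughout.
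\end{rmk}

\section{Bundle Constructions in Arbitrary Codimension} \label{constructionsec}

Remark~\ref{twistrmk} tells us what to look for. We want to attach a complex subspace $V(P) \subset W$ to each oriented $2$-plane $P$ so that $V(TM)$ is holomorphic exactly when $M$ is minimal. We then need a single calibration which equals $1$ on all the planes $P \oplus V(P)$, and on all complex subspaces of $W$ of the same dimension.

\subsection{The spinor bundle of $\R^n$ as a manifold with a parallel calibration} \label{spinorssec}

Let $n \geq 3$, and let $S \oplus S'$ be a nonzero graded Hermitian Clifford module for $\R^n$. Thus vectors act by skew-Hermitian maps which exchange the two orthogonal summands, and $e \cdot e \cdot s = -|e|^2 s$. For even $n$ we can take $S$ to be either half-spinor space. For odd $n$ we can take the spinor space, viewed as a half-spinor space of $\R^{n+1}$. Direct sums of these are also allowed.

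For a $2$-plane $P$ with oriented orthonormal basis $e_1, e_2$, set
\begin{equation} \label{eigeneq}
V_\pm(P) = \{ s \in S : e_1 \cdot e_2 \cdot s = \pm i s \} = \{ s \in S : (e_1 \mp i e_2) \cdot s = 0 \} .
\end{equation}
These are orthogonal complements in $S$, and $e_1 \cdot e_3$ exchanges them. Call their complex dimension $m$, so that $\dim_\C S = 2m$. Let $\omega$ be the K\"ahler form of $S$, pulled back to $\R^n \oplus S$.

We next build a Clifford module for the total space $\R^n \oplus S$. Let $\wedge^* S$ be the complex exterior algebra, and give
\begin{equation*}
\cF = \Hom_\C (S \oplus S', \wedge^* S)
\end{equation*}
the Hilbert--Schmidt inner product. Write $\epsilon_s$ for exterior multiplication by $s$. For $e \in \R^n$, $s \in S$ and $T \in \cF$, define
\begin{equation*}
\gamma(e) T = (-1)^{\deg} \circ T \circ (i e \, \cdot), \qquad \qquad \gamma(s) T = (\epsilon_s + \epsilon_s^*) \circ T .
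\end{equation*}
These operators are self-adjoint and satisfy $\gamma(a) \gamma(b) + \gamma(b) \gamma(a) = 2 \langle a, b \rangle$ for the real inner product of $\R^n \oplus S$. If $\xi$ is a $(2m+2)$-plane with oriented orthonormal basis $a_0, b_0, \ldots, a_m, b_m$, put
\begin{equation*}
\rho(\xi) = \rho_0 \rho_1 \cdots \rho_m, \qquad \qquad \rho_j = -i \gamma(a_j) \gamma(b_j) .
\end{equation*}
The $\rho_j$ are commuting self-adjoint involutions. The usual identification of the exterior and Clifford algebras shows that $\rho$ extends linearly to all $(2m+2)$-vectors.

Let $\psi \in \cF$ be $(2m)^{-1/2}$ times the projection $S \oplus S' \to S = \wedge^1 S$. It is a unit vector. We define real $(2m+2)$-forms on $\R^n \oplus S$ by
\begin{equation} \label{Phieq}
\Phi_0(\xi) = - \langle \rho(\xi) \psi, \psi \rangle, \qquad \qquad \Phi = \Phi_0 + \frac{m-1}{m} \, \frac{\omega^{m+1}}{(m+1)!} .
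\end{equation}

\begin{thm} \label{comassthm}
The form $\Phi$ is a calibration. It calibrates every complex $(m+1)$-plane in $S$, and it calibrates $P \oplus V_+(P)$ for every oriented $2$-plane $P \subset \R^n$.
\end{thm}
\begin{rmk}
If $n=4$ and $S$ is a half-spinor space, then $m=1$. Expanding~\eqref{Phieq} gives the Cayley form
\begin{equation*}
\Phi = \pm \vol_{\R^4} + \sum_{j<l} e^j \wedge e^l \wedge \omega_{jl} + \tfrac12 \omega^2 ,
\end{equation*}
where $\omega_{jl}(s,s') = \real \langle e_j \cdot e_l \cdot s, s' \rangle$ and the sign is that by which $e_1 \cdot e_2 \cdot e_3 \cdot e_4$ acts on $S$.
\end{rmk}
\begin{proof}
For a unit vector $s \in S$ and orthonormal $e_1, e_2 \in \R^n$, the definitions give
\begin{equation*}
-i \gamma(s) \gamma(is) T = (1 - 2 \epsilon_s \epsilon_s^*) \circ T, \qquad -i \gamma(e_1) \gamma(e_2) T = T \circ (-i e_1 \cdot e_2 \, \cdot) .
\end{equation*}
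On $\wedge^1 S$, the operator $1 - 2 \epsilon_s \epsilon_s^*$ is $-1$ on $\C s$ and $+1$ on its complement. So for a complex $(m+1)$-plane $\xi \subset S$ we get
\begin{equation*}
\Phi_0(\xi) = \frac{(m+1) - (m-1)}{2m} = \frac 1m, \qquad \qquad \Phi(\xi) = 1 .
\end{equation*}
For $\xi = P \oplus V_+(P)$, the factor of $\rho(\xi)$ coming from $P$ contributes $\pm 1$ on $V_\pm(P)$, and the other factors together contribute $\mp 1$. Hence $\rho(\xi) \psi = -\psi$. Since $\omega^{m+1}(\xi) = 0$, again $\Phi(\xi) = 1$.

It remains to show that $\Phi(\xi) \leq 1$ for every oriented plane $\xi$. We always have $\Phi_0(\xi) \leq 1$, so we may assume that $\omega^{m+1}(\xi) > 0$. Then $\xi$ has an oriented orthonormal basis in which
\begin{equation*}
\omega|_\xi = \sum_{j=0}^m \lambda_j \, a^j \wedge b^j, \qquad \lambda_j > 0 .
\end{equation*}
Put $C_j = \frac12 (\gamma(a_j) - i \gamma(b_j))$ and $C = C_0 \cdots C_m$. We have $C_j^* C_j = \frac12 (1 + \rho_j)$, which commutes with $C_l$ for $l \neq j$. Thus $C^* C$ is the orthogonal projection onto the subspace where all $\rho_j$ equal $1$. It follows that $\rho(\xi) \geq 2 C^* C - 1$, and so
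\begin{equation} \label{defecteq}
\Phi_0(\xi) \leq 1 - 2 |C \psi|^2 .
\end{equation}

Let a prime denote the $S$-component of a vector, and set $u_j = \frac12 (a_j' - i b_j')$. The operator $C_j$ raises the exterior degree by at most one, and the part which does so is $\epsilon_{u_j}$. Hence the component of $C \psi$ in degree $m+2$ is the map $s \mapsto (2m)^{-1/2} u_0 \wedge \cdots \wedge u_m \wedge s$ on $S$. Summing over a unitary basis of $S$ gives
\begin{equation} \label{topeq}
|C \psi|^2 \geq \frac{m-1}{2m} \, |u_0 \wedge \cdots \wedge u_m|^2 .
\end{equation}
Given complex numbers $z_j = \alpha_j + i \beta_j$, let $X = \sum (\alpha_j a_j + \beta_j b_j)$ and $Y = \sum (\alpha_j b_j - \beta_j a_j)$. Then $\sum z_j u_j = \frac12 (X' - i Y')$, and therefore
\begin{equation*}
\Bigl| \sum z_j u_j \Bigr|^2 \geq \tfrac14 |X' - iY'|^2 - \tfrac14 |X' + iY'|^2 = \omega(X,Y) = \sum \lambda_j |z_j|^2 .
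\end{equation*}
So the Gram matrix of the $u_j$ is at least $\operatorname{diag}(\lambda_j)$, and its determinant $|u_0 \wedge \cdots \wedge u_m|^2$ is at least $\lambda_0 \cdots \lambda_m = \omega^{m+1}(\xi)/(m+1)!$. Together with~\eqref{defecteq} and~\eqref{topeq}, this proves that $\Phi(\xi) \leq 1$.
\end{proof}

\subsection{Calibrated Submanifolds of the Spinor Bundle of $\R^n$}

Along an oriented surface $M^2 \subset \R^n$ we now have a splitting $M \times S = V_+ \oplus V_-$, with fibres $V_\pm(T_q M)$.

\begin{thm} \label{spinorthm}
For every $n \geq 3$, the total space of either bundle $V_\pm$ is calibrated by $\Phi$ if and only if $M^2 \subset \R^n$ is minimal. More generally, if $\chi$ is a section of $S/V_+$, then $V_+ + \chi$ is calibrated by $\Phi$ if and only if $M$ is minimal and $\chi$ is holomorphic.
\end{thm}
\begin{proof}
Reversing the orientation of $M$ exchanges $V_+$ and $V_-$, so we consider $V_+$. By Theorem~\ref{comassthm} and Remark~\ref{twistrmk}, we must show that $V_+$ is holomorphic exactly when $M$ is minimal. Let $z$ be a holomorphic coordinate on $M$. By~\eqref{eigeneq}, the sections of $V_+$ are the solutions of $x_z \cdot s = 0$. Differentiating,
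\begin{equation*}
x_z \cdot s_{\bar z} = - x_{z \bar z} \cdot s .
\end{equation*}
The vector $x_{z \bar z}$ is real, and is a positive multiple of the mean curvature vector. A nonzero real vector acts invertibly. So $s_{\bar z}$ lies in $V_+$ for every section $s$ of $V_+$ if and only if the mean curvature vanishes.
\end{proof}

\subsection{The spaces $T^*\C^N$ and $T^*\CP^N$ as manifolds with a Cayley calibration}

Identify $T^* \C^N$ with $\mathbb H^N$, using complex coordinates $x_j$ on the base and $w_j$ on the fibre. The hyperk\"ahler structure consists of the standard K\"ahler form $\omega_I$ and the form $\sigma = \omega_J + i \omega_K = dw_j \wedge dx_j$. On any hyperk\"ahler manifold, put
\begin{equation*}
\Theta = \tfrac12 (\omega_I^2 - \omega_J^2 - \omega_K^2) = \tfrac12 \omega_I^2 - \tfrac12 \sigma \wedge \bar \sigma .
\end{equation*}

\begin{prop}[Bryant and Harvey~\cite{BH}]
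The form $\Theta$ is a calibration.
\end{prop}
\begin{proof}
We include a short argument. The complex structures $I, J, K$ induce commuting self-adjoint involutions on $2$-vectors, with $I = JK$. For a $2$-vector $\alpha$ we have $\frac12 \omega_I^2 (\alpha \wedge \alpha) = \omega_I(\alpha)^2 - \langle I \alpha, \alpha \rangle$, and similarly for $J$ and $K$. An oriented $4$-plane $\xi$ has a three-dimensional space of self-dual $2$-vectors, so we can choose a unit one with $\omega_I(\alpha) = 0$. Then $\alpha \wedge \alpha = \xi$, and
\begin{equation*}
\Theta(\xi) \leq \langle (J + K - JK) \alpha, \alpha \rangle = 1 - \langle (1-J)(1-K) \alpha, \alpha \rangle \leq 1 . \qedhere
\end{equation*}
\end{proof}

In real dimension $8$ the form $\Theta$ is a Cayley form, and in every dimension the $4$-folds that it calibrates are called \emph{Cayley}. On a fibre of $T^* \C^N$ it restricts to $\frac12 \omega_I^2$, so it calibrates the complex $2$-planes there.

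We will also use Calabi's complete hyperk\"ahler metric on $T^* \CP^N$~\cite{Ca}. Here $I$ and $\sigma$ are the canonical complex and holomorphic symplectic structures, and $\omega_I$ is the pull-back of the Fubini--Study form plus $i \partial \bar \partial$ of a function of $|w|^2$. Split the tangent space at a covector $w$ using the Levi-Civita connection of $\CP^N$. The two summands are $\sigma$-isotropic and are paired canonically by $\sigma$. The formula for $\omega_I$ shows that they are orthogonal, so the vertical metric is dual to the horizontal one. The latter is invariant under the stabilizer of $w$. It is therefore $|D \, \cdot|^2$, where $D$ acts by one positive scalar on $\ker w$ and by another on $(\ker w)^\perp$. Consequently
\begin{equation} \label{calabieq}
D \oplus (D^{T})^{-1}
\end{equation}
identifies the hyperk\"ahler structure at $w$ with the flat one on $T_x \CP^N \oplus T_x^* \CP^N$.

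\subsection{Cayley Submanifolds of $T^*\C^N$ and $T^*\CP^N$}

Let $X$ be $\C^N$ or $\CP^N$, and let $x : M^2 \to X$ be an immersion. In this subsection $\langle \cdot, \cdot \rangle$ is the Hermitian product of $TX$. In a holomorphic coordinate on $M$ write
\begin{equation*}
dx = a \, dz + b \, d \bar z, \qquad a, b \in TX .
\end{equation*}
Conformality says that $\langle a, b \rangle = 0$. Where $b \neq 0$, the covector $b^\flat = \langle \cdot, b \rangle$ spans a complex line bundle $L \subset T^* X|_M$, which does not depend on the coordinate.

\begin{thm} \label{cayleythm}
Let $M$ be a connected oriented surface immersed in $X$, with $b$ not identically zero. The total space of the rank $2$ bundle $L$ is a Cayley submanifold of $T^* X$ if and only if $M$ is minimal. In that case $L$ extends to a smooth Cayley sub-bundle over all of $M$.
\end{thm}
\begin{rmk} \label{realrmk}
For a surface in $\R^n \subset \C^n$ we have $b = \bar a \neq 0$. So the theorem applies to every oriented minimal surface in $\R^n$, and gives the $4$-fold $\{ (x, t x_z) : t \in \C \} \subset \R^n \oplus \C^n$. It is properly embedded if $M$ is. By way of $S^n \to \mathbb{RP}^n \subset \CP^n$, the theorem also applies to every oriented minimal surface in a sphere.
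\end{rmk}
\begin{proof}
We first work in the flat model and evaluate $\Theta$ on $T_q M \oplus L_q$. Scale $z$ so that $|a|^2 + |b|^2 = 1$, and write $w = t b^\flat / |b|$. Since $b^\flat(a) = 0$, on this plane
\begin{equation*}
\omega_I = \tfrac i2 (|a|^2 - |b|^2) \, dz \wedge d \bar z + \tfrac i2 \, dt \wedge d \bar t, \qquad \qquad \sigma = |b| \, dt \wedge d \bar z .
\end{equation*}
Hence $\sigma \wedge \bar \sigma = -4 |b|^2 \vol$ and $\Theta = (|a|^2 - |b|^2 + 2 |b|^2) \vol = \vol$. When $X = \C^N$, Lemma~\ref{complexlemma} now shows that $L$ is Cayley if and only if it is a holomorphic sub-bundle.

The same holds when $X = \CP^N$, with the holomorphic structure on $T^* X|_M$ defined by $\nabla_{\bar z}$. Indeed, the tangent space at $w \in L_q$ still has the form~\eqref{tangenteq}, with $B$ defined by the Levi-Civita connection. For $w \neq 0$ we have $a \in \ker w$ and $b \perp \ker w$. So the map~\eqref{calabieq} multiplies $a$ and $b$ by positive numbers, leaving them orthogonal, and acts complex linearly on $L_q$ and on $L_q^\perp$. The flat computation and Lemma~\ref{complexlemma} apply to the image plane, with the same complex coordinate $z$.

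Now $\nabla_{\bar z} b^\flat = (\nabla_z b)^\flat$, and $\nabla_z b$ is a positive multiple of the mean curvature vector $H$. Thus $L$ is holomorphic if and only if $H = \mu b$ for a complex function $\mu$. But $H$ is normal to every tangent vector $t a + \bar t b$, which gives $\real(\mu t) |b|^2 = 0$ for all $t$, and so $\mu = 0$. On the interior of the zero set of $b$ the surface is holomorphic, hence minimal. This proves the equivalence.

If $H = 0$, then $b^\flat$ is a holomorphic section. Its zeros are isolated, and dividing by a power of $z$ extends $L$ across each of them. The extension is Cayley by continuity.
\end{proof}

By Remark~\ref{twistrmk}, when $X = \C^N$ we may again translate the fibres by any holomorphic section of the quotient bundle.

\section{Obstructions to Bundle Constructions} \label{obstructionsec}

\subsection{Calibrated Line Bundles over Surfaces}

Let $\varepsilon_1, \ldots, \varepsilon_5$ be the standard basis of $\R^5$, and put
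\begin{equation*}
Y(z) = (z^2 - 4)(\varepsilon_1 + i \varepsilon_2) + (z^2 - z) \bigl( (1 - z^2) \varepsilon_3 + 2 z \varepsilon_4 + i (1 + z^2) \varepsilon_5 \bigr) .
\end{equation*}
This polynomial vector is null and never vanishes. So $x = \real \int Y dz$ is a complete minimal immersion of $\C$ in $\R^5$, which we call $M_0$.

\begin{thm} \label{linethm}
\textup{(a)} Every calibrated line bundle over a connected surface in $\R^4$ is the image of $E_+$ or $E_-$ under a linear isometry of the span of its fibres.

\textup{(b)} There is no calibrated line bundle over any nonempty open subset of $M_0$.
\end{thm}
\begin{proof}
Let $\phi$ calibrate a line bundle over $M^2 \subset \R^n$, with positive unit section $h : M \to W$. Define $\Lambda : \wedge^2 \R^n \to W$ by $\langle \Lambda \alpha, w \rangle = \phi(\alpha \wedge w)$. Then $|\Lambda P| \leq 1$ for every unit simple $2$-vector $P$. Along the zero section $\langle \Lambda \tau, h \rangle = 1$, where $\tau = e_1 \wedge e_2$. Hence $h = \Lambda \tau$. By Lemma~\ref{minimallemma}, $M$ is minimal and $\Delta h$ is a multiple of $h$. On a minimal surface the Codazzi equation gives, in an orthonormal frame,
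\begin{equation} \label{laplaceeq}
\Delta \tau = -|A|^2 \tau + 4 A_{11} \wedge A_{12} .
\end{equation}
We conclude that
\begin{equation} \label{lineeq}
|\Lambda \tau| = 1 \qquad \text{and} \qquad \Lambda (A_{11} \wedge A_{12}) \in \R \, \Lambda \tau .
\end{equation}

(a) The maps $n_\pm$ in~\eqref{gausseq} are weakly conformal, because the Gauss map of a minimal surface is antiholomorphic. As $A_{11} \wedge A_{12}$ is a multiple of $*\tau$, equation~\eqref{laplaceeq} gives $\Delta n_\pm = -|dn_\pm|^2 n_\pm$. Let $\Lambda_\pm$ be the restriction of $\Lambda / \sqrt 2$ to $\wedge^2_\pm$. Then $h = \Lambda_+ n_+ + \Lambda_- n_-$, and $|\Lambda_+ y_+ + \Lambda_- y_-| \leq 1$ for all unit vectors $y_\pm \in \wedge^2_\pm$.

Suppose first that $|dn_+| = |dn_-|$ everywhere. The two maps then induce the same metric, so $n_- = F n_+$ for a linear isometry $F$. (This is clear if they are constant. Otherwise it holds near a regular point, and then everywhere by analyticity.) The operator $\Lambda_+ + \Lambda_- F$ has norm at most $1$ and sends each value of $n_+$ to the unit vector $h$. It is therefore an isometry on the span of these values.

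Otherwise $|dn_+| \neq |dn_-|$ on a dense set. Comparing $h$ with $\Delta h$, we get $\Lambda_+ n_+ = \mu h$ and $\Lambda_- n_- = (1 - \mu) h$ for a continuous function $\mu$. The function $y_+ \mapsto \langle \Lambda_+ y_+, h \rangle$ on the unit sphere is largest at $n_+$, so $\Lambda_+^T h = \mu n_+$. Thus $\Lambda_+^T \Lambda_+ n_+ = \mu^2 n_+$, and $\mu$ is constant. If $\mu \neq 0$, then $\Lambda_+ / \mu$ is the required isometry. If $\mu = 0$, the same argument applies to $\Lambda_-$.

(b) If~\eqref{lineeq} holds on an open subset of $M_0$, then it holds everywhere by analyticity. The vector $A_{11} - i A_{12}$ is a nonzero multiple of the normal part of $Y'$. At $z = 0$ and $z = 1$ we have $\tau = \pm \varepsilon_1 \wedge \varepsilon_2$, and this normal part is $-(\varepsilon_3 + i \varepsilon_5)$ and $2 (\varepsilon_4 + i \varepsilon_5)$, respectively. With the unit vector $h_0 = \Lambda(\varepsilon_1 \wedge \varepsilon_2)$, it follows that
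\begin{equation*}
\Lambda(\varepsilon_3 \wedge \varepsilon_5) = \alpha h_0, \qquad \qquad \Lambda(\varepsilon_4 \wedge \varepsilon_5) = \beta h_0 .
\end{equation*}
Every combination of these two $2$-vectors is simple, so $\alpha^2 + \beta^2 \leq 1$. At $z = \pm 2$ the tangent planes are $\frac15 (-3 \varepsilon_3 \pm 4 \varepsilon_4) \wedge \varepsilon_5$, up to orientation. Hence $|3 \alpha \pm 4 \beta| = 5$ for both signs. This gives $9 \alpha^2 + 16 \beta^2 = 25$, a contradiction.
\end{proof}

\subsection{Minimal Sub-Bundles over Hypersurfaces of Dimension $p \geq 3$}

Let $M \subset \R^{p+1}$ be the graph of a solution $u$ of the minimal surface equation on a connected open set $U \subset \R^p$. Let $d_r(u)$ be the transcendence degree over $\Q$ of the field generated by the functions $\partial^\alpha u$ with $|\alpha| \leq r$. Since $u$ is analytic, shrinking $U$ does not change $d_r(u)$. We call $M$ \emph{generic} if $d_r(u) / r^{p-2}$ is unbounded.

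To obtain such hypersurfaces, solve the Cauchy problem for the minimal surface equation along $\R^{p-1}$ by the Cauchy--Kovalevskaya theorem. Take for $u|_{\R^{p-1}}$ any power series whose coefficients lie in $(0,1)$ and are algebraically independent over $\Q$. Almost every choice of coefficients has this property. The derivatives of $u$ in the first $p-1$ variables are then algebraically independent, because their values at the origin are. So $d_r(u) \geq \binom{r+p-1}{p-1}$.

\begin{thm} \label{genericthm}
Let $M^p \subset \R^{p+1}$ be a generic minimal hypersurface, with $p \geq 3$. If a sub-bundle $V \subset M \times W$ has minimal total space, then $V$ is the product of $M$ with a fixed subspace of $W$.
\end{thm}
\begin{rmk}
The exponent $p-2$ cannot be lowered. If $M' \subset \R^p$ is constructed as above in one dimension less, then $d_r$ grows like $r^{p-2}$ for $M' \times \R$. The product of $M'$ with a helicoid is a minimal line bundle over $M' \times \R$ whose fibre is not constant.
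\end{rmk}

The idea of the proof is that $V$ must be able to follow an arbitrary Jacobi field $f$ of $M$. We show that the corresponding variation of $V$ has the form $fC$ for a fixed section $C$ of $\Hom(V, V^\perp)$, and that this forces $V$ to be constant. The module $\Omega$ of Appendix~\ref{algebrasec} gives a precise meaning to these variations.

Let $V$ be as in the theorem, of rank $k \geq 1$. It is analytic, so we may shrink $U$ and assume that its fibres are the graphs of an analytic matrix function $G$ with $k$ columns. We use the notation $\cM$, $\cK_r$, $\cA_r$, $\Omega$ of the appendix for the tuple $w = (u, G)$, and apply it to matrices entry by entry. Subscripts on $u$, $G$ and $w$ denote partial derivatives, and $A$ is now scalar valued. Put
\begin{equation*}
\varrho = \sqrt{1 + |Du|^2}, \qquad \qquad Z = \varrho^{-2} u_l G_l .
\end{equation*}
In the chart $G$, the metric of the Grassmannian is given by rational functions over $\Q$. Hence
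\begin{equation} \label{charteq}
A_{ij} = u_{ij} / \varrho, \qquad B_i = G_i, \qquad \nabla_i B_j - (G_{ij} - u_{ij} Z) \in \cK_1 .
\end{equation}
For $t \in \Q^k$ and $v = (t, Gt)$, the functions $g^{ij}$ and $g_v^{ij}$ lie in $\cK_1$, and Lemma~\ref{minimallemma} gives
\begin{equation} \label{pdeeq}
g^{ij} w_{ij} \in \cK_1, \qquad \qquad g_v^{ij} u_{ij} = 0, \qquad \qquad g_v^{ij} G_{ij} t \in \cK_1 .
\end{equation}

Applying $\delta$ to the first relation shows that $\gr \Omega$ is a module over the graded ring
\begin{equation*}
\cR = \cM[\zeta_1, \ldots, \zeta_p] / (g^{ij} \zeta_i \zeta_j) .
\end{equation*}
This ring is a domain, and for large $r$ the dimension of $\cR_r$ is a polynomial in $r$ of degree $p-2$. So a finitely generated graded torsion module has dimension $O(r^{p-3})$ in degree $r$. Since $\dim \Omega_r \geq d_r(u)$ and $M$ is generic,
\begin{equation} \label{torsioneq}
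\gr \Omega \text{ is not a torsion $\cR$-module.}
\end{equation}

\begin{lemma} \label{conformallemma}
There is a parallel, symmetric, positive semidefinite endomorphism $\lambda$ of $V$ such that
\begin{equation} \label{conformaleq}
B_i^T B_j + B_j^T B_i = 2 g_{ij} \lambda .
\end{equation}
In particular $\langle B_i, B_j \rangle = c \, g_{ij}$ for the constant $c = \tr \lambda$.
\end{lemma}
\begin{proof}
Suppose that at some point some $g_v$ is not a multiple of $g$. This is an open condition on $v$, so it holds for $v = (t_a, G t_a)$ with $t_1, \ldots, t_k$ a basis of $\Q^k$. By~\eqref{pdeeq}, the nonzero element $g_v^{ij} \zeta_i \zeta_j$ of $\cR$ annihilates $\delta u$ and the entries of $\delta G \, t_a$ in $\gr \Omega$. As $a$ varies these generate $\gr \Omega$, contradicting~\eqref{torsioneq}. This proves~\eqref{conformaleq}. Now take the divergence of~\eqref{conformaleq}. Since $\nabla B$ is symmetric and trace-free, we get $p \nabla \lambda = 2 \nabla \lambda$. Thus $\nabla \lambda = 0$.
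\end{proof}

A vertical variation $\dot u$ of the graph has normal component $\dot u / \varrho$ and tangential component $\varrho^{-2} \dot u \, u_l \partial_l$. Accordingly we define
\begin{equation*}
f = \delta u / \varrho, \qquad \qquad \dot V = \delta G - Z \, \delta u .
\end{equation*}
These play the roles of a normal variation of $M$ and the accompanying variation of $V$. Together $f$ and the entries of $\dot V$ span $\Omega_0$. Write $\zeta^r f$ for the symmetric tensor with entries $\zeta_{i_1} \cdots \zeta_{i_r} f \in \gr_r \Omega$, and similarly for $\dot V$. Norms of tensors are taken using $g$ and the metric of the Grassmannian.

\begin{lemma} \label{quadraticlemma}
For all large $r$ and every linear functional $\ell : \gr_r \Omega \to \cM$,
\begin{equation} \label{quadraticeq}
|\ell(\zeta^r \dot V)|^2 = c \, |\ell(\zeta^r f)|^2 .
\end{equation}
The map $\cR \to \gr \Omega$ given by $h \mapsto hf$ is injective, and is onto in all large degrees.
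\end{lemma}
\begin{proof}
The harmonic map $V$ has constant energy density and pulls the metric back to $cg$. The scalar curvature of $M$ is $-|A|^2$. So the Bochner formula reads, in an orthonormal frame,
\begin{equation*}
|\nabla B|^2 - c |A|^2 = \langle R(B_i, B_j) B_j, B_i \rangle \in \cK_1 ,
\end{equation*}
where $R$ is the curvature of the Grassmannian. Consider the quadratic form
\begin{equation*}
Q(\dot u, \dot G) = |\dot G - \dot u Z|^2 - c \, \dot u^2 / \varrho^2 ,
\end{equation*}
whose coefficients lie in $\cK_1$. Extend it to $r$-tensors by contracting with $g$, and put $N_r = Q(D^r w)$, where $D^r w$ is the array of partial derivatives of order $r$. By~\eqref{charteq} and the Bochner formula, $N_2 \in \cA_2$.

We claim that $N_r \in \cA_r$ for all $r \geq 2$. Let $\Delta = g^{ij} \partial_i \partial_j$. If $y$ is a derivative of $w$ of order at most $r$, then $\Delta y \in \cA_{r+1}$. This is clear for order less than $r$. For order $r$, differentiate the first relation in~\eqref{pdeeq} $r$ times. Each Leibniz term other than $\Delta y$ is a product of two elements of $\cA_{r+1}$, and since $r \geq 2$ at least one of them lies in $\cK_r$. Now let $F$ be a rational expression in the derivatives of order at most $r$. The chain rule gives
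\begin{equation*}
\Delta F \equiv \sum_{y, y'} \frac{\partial^2 F}{\partial y \, \partial y'} \, g^{ij} \, \partial_i y \, \partial_j y' \pmod{\cA_{r+1}} ,
\end{equation*}
where $y$ and $y'$ run over the derivatives of order exactly $r$. Therefore $\Delta \cA_r \subset \cA_{r+1}$ and $\Delta N_r \equiv 2 N_{r+1}$. The claim follows by induction.

For large $r$, write $D^r w = a_0 + \sum y_\mu a_\mu$ as in Lemma~\ref{algebralemma}. The $y_\mu$ are algebraically independent over $\cK_{r-1}$, and the claim says that $N_r$ is affine in them. So $Q$ vanishes on the $\cM$-span of the coefficients $a_\mu$ of the $y_\mu$. In $\gr_r \Omega$ we have $\zeta^r \delta w = \sum a_\mu \delta y_\mu$. Hence $Q(\ell(\zeta^r \delta w)) = 0$, which is~\eqref{quadraticeq}.

The elements of $\cM$ are real functions, so a tensor over $\cM$ of norm zero vanishes. By~\eqref{quadraticeq}, a functional which vanishes on $\cR_r f$ therefore vanishes on all of $\gr_r \Omega$. Thus $\gr_r \Omega = \cR_r f$ for large $r$. If $f$ were a torsion element, then $\gr \Omega$ would be a torsion module, contrary to~\eqref{torsioneq}.
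\end{proof}

\begin{lemma} \label{quotientlemma}
There are a subspace $\cN \subset \Omega$, preserved by each $\partial_i$, and a matrix $C$ over $\cM$ with $|C|^2 = c$, such that in $\Omega / \cN$ we have $\dot V = fC$ and the elements $f, \partial_1 f, \ldots, \partial_p f$ are linearly independent.
\end{lemma}
\begin{proof}
For $d \in \mathbb Z$, let $\cN_d$ be the set of $\eta \in \Omega$ such that $\partial^\alpha \eta \in \Omega_{|\alpha| + d}$ for all sufficiently large $|\alpha|$. For such $\eta$ and large $|\alpha|$, Lemma~\ref{quadraticlemma} lets us write the class of $\partial^\alpha \eta$ uniquely as $h_\alpha f$, with $h_\alpha \in \cR_{|\alpha| + d}$. We have $\zeta^\beta h_\alpha = h_{\alpha + \beta} = \zeta^\alpha h_\beta$, so the fraction
\begin{equation*}
s_d(\eta) = h_\alpha / \zeta^\alpha
\end{equation*}
is independent of $\alpha$. Its denominator can be taken to be a power of $\zeta_1$, and also a power of $\zeta_2$. The ring $\cR$ is a free module over $\cM[\zeta_1, \ldots, \zeta_{p-1}]$, with basis $1, \zeta_p$. Since $p - 1 \geq 2$, it follows that $s_d(\eta) \in \cR_d$.

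For $a \in \cM$, the Leibniz rule gives $\partial^\alpha (a \eta) - a \, \partial^\alpha \eta \in \Omega_{|\alpha| + d - 1}$ for large $|\alpha|$. Here the finitely many derivatives of $\eta$ of small order cause no difficulty, as they lie in a fixed $\Omega_r$. So $\cN_d$ is a subspace, and $s_d : \cN_d \to \cR_d$ is linear with kernel $\cN_{d-1}$.

Put $\cN = \cN_{-1}$. Since $\cR_{-1} = 0$, we have $\cN = \cN_{-2}$, and hence $\partial_i \cN \subset \cN$. The relations $s_1(\partial_i f) = \zeta_i$ and $s_0(f) = 1$ give the linear independence. Finally $\Omega_0 \subset \cN_0$, so we can set $C = s_0(\dot V)$. Then $\dot V - fC$ has entries in $\cN$. For large $r$ this gives $\zeta^r \dot V = (\zeta^r f) C$, and~\eqref{quadraticeq} with $\ell \neq 0$ shows that $|C|^2 = c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genericthm}]
The minimal surface equation, the harmonic map equation, and the trace-free part of~\eqref{conformaleq} are rational differential equations for $w$ over $\Q$. So $\delta w$ satisfies their linearizations. These are linear differential operators with analytic coefficients, and we may compute them using ordinary variations. Tangential variations contribute nothing, since the equations are invariant under reparametrization.

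We use an analytic orthonormal frame, and write $f_i = \nabla_i f$. A normal variation $f$ changes the metric by $-2fA$. Since $A$ is trace-free and divergence-free, the first two linearized equations are
\begin{gather*}
\Delta f + |A|^2 f = 0, \\
\Delta \dot V + R(\dot V, B_i) B_i + 2 f A_{ij} \nabla_i B_j + 2 f_i A_{ij} B_j = 0 .
\end{gather*}
Pass to $\Omega / \cN$ and substitute $\dot V = fC$. By Lemma~\ref{quotientlemma} we may equate to zero the coefficients of the $f_i$, and then that of $f$. The first step gives the first equation below. It implies $\Delta C = -A_{ij} \nabla_i B_j$, and the second step then gives the other:
\begin{equation} \label{Ceq}
\nabla_i C = -A_{ij} B_j, \qquad \qquad A_{ij} \nabla_i B_j - |A|^2 C + R(C, B_i) B_i = 0 .
\end{equation}
For $i \neq j$, the coefficient of $f_i$ in the linearization of~\eqref{conformaleq} gives
\begin{equation} \label{skeweq}
C^T B_j + B_j^T C = 0 .
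\end{equation}
These are identities between ordinary tensor fields, on the dense open set where $C$ is defined.

The trace of~\eqref{skeweq} is $\langle C, B_j \rangle = 0$. Differentiating it and using~\eqref{Ceq}, we obtain $\langle C, \nabla_i B_j \rangle = c A_{ij}$. Now pair the second equation in~\eqref{Ceq} with $C$. Since $|C|^2 = c$, the first two terms cancel, and the curvature formula of the Grassmannian leaves
\begin{equation*}
0 = \langle R(C, B_i) B_i, C \rangle = \tfrac12 \sum_i \bigl( |C^T B_i - B_i^T C|^2 + |C B_i^T - B_i C^T|^2 \bigr) .
\end{equation*}
With~\eqref{skeweq}, this shows that $B_i^T C = 0$ and that $C B_i^T$ is symmetric. The square of $C B_i^T$ is then zero, so $C B_i^T = 0$. By~\eqref{conformaleq}, $C \lambda = 0$. As $\lambda$ is parallel, differentiating gives $A_{ij} B_j \lambda = 0$.

Suppose that $\lambda \neq 0$. At each point choose an eigenvector $v$ of $\lambda$ with positive eigenvalue. By~\eqref{conformaleq} the vectors $B_j \lambda v$ are linearly independent, so $A = 0$. But a hyperplane is not generic. Hence $\lambda = 0$, so $B = 0$ and $V$ is constant.
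\end{proof}

\subsection{The Possible Dimensions and Ranks}

We can now say exactly when a bundle construction applies to all minimal submanifolds. The space $W$ and the parallel calibration are allowed to depend on the submanifold.

\begin{thm} \label{rangethm}
Let $2 \leq p < n$ and $k \geq 0$. Every oriented minimal submanifold $M^p \subset \R^n$ is the base of a calibrated sub-bundle of rank $k$ if and only if
\begin{equation*}
p = 2, \ k \geq 2 \qquad \text{or} \qquad p = 2, \ k = 1, \ n \leq 4 .
\end{equation*}
In these cases one calibration serves for all $M$. In all other cases there is a minimal $M$ over no open subset of which such a sub-bundle exists.
\end{thm}
\begin{proof}
For $p = k = 2$ use Theorem~\ref{cayleythm} and Remark~\ref{realrmk}. For larger $k$ take the product with $\R^{k-2}$, which is calibrated by $\Theta \wedge \vol_{\R^{k-2}}$. The case $k=1$, $n \leq 4$ is Proposition~\ref{IKMprop}.

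A calibration restricts to a form of comass at most one on any subspace, so a counterexample in $\R^n$ remains one in $\R^{n+1}$. Theorem~\ref{linethm} thus excludes $p=2$, $k=1$, $n \geq 5$. A nonzero $p$-form on $\R^{p+1}$ is simple, so it calibrates only pieces of hyperplanes. This excludes $k=0$. For $p \geq 3$, take a generic hypersurface $M$. By Theorem~\ref{genericthm}, a calibrated sub-bundle over a connected open subset would be a product. Contracting the calibration with the fibre would then calibrate that subset of $M$, which is impossible.
\end{proof}

\begin{rmk}
The obstruction for $p=2$ and $k=1$ uses the assumption that the calibration is parallel. We do not determine whether every minimal surface in $\R^5$ carries a line bundle which is volume-minimizing.
\end{rmk}

\section{Some Explicit Examples} \label{examplessec}

We apply both constructions to a surface which spans $\R^6 = \C^3$. For $z \in \C \setminus \{0\}$, let
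\begin{equation*}
x(z) = \bigl( z, \ z^2 + 9 \bar z^{-2}, \ z^3 - 4 \bar z^{-3} \bigr) .
\end{equation*}
This map is harmonic, with $a = (1, 2z, 3z^2)$ and $b^\flat = (0, -18 z^{-3}, 12 z^{-4})$. Since $b^\flat(a) = 0$, it is a properly embedded minimal annulus. Theorem~\ref{cayleythm} gives the properly embedded Cayley $4$-fold
\begin{equation*}
\bigl( z, \ z^2 + 9 \bar z^{-2}, \ z^3 - 4 \bar z^{-3}, \ 0, \ 3tz, \ -2t \bigr) \in \mathbb H^3, \qquad t \in \C .
\end{equation*}

For the spinor construction, take $S = \wedge^0 \C^3 \oplus \wedge^2 \C^3 \cong \C \oplus \C^3$, so that $m = 2$. Here $x_z$ acts as exterior multiplication by $a$ minus contraction with $b^\flat$. Its kernel in $S$ is spanned by $(0, 0, 3z, -2)$ and $(-12, 2z^5, -z^4, 0)$. Theorem~\ref{spinorthm} gives the properly embedded $\Phi$-calibrated $6$-fold
\begin{equation*}
\bigl( x(z), \ -12 t_2, \ 2 t_2 z^5, \ 3 t_1 z - t_2 z^4, \ -2 t_1 \bigr) \in \R^{14}, \qquad t_1, t_2 \in \C .
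\end{equation*}

\appendix

\section{Derivatives and Transcendence Degree} \label{algebrasec}

The following material is standard; see~\cite{J, Ko}. Let $U \subset \R^p$ be connected and open, and let $\cM$ be the field of fractions of the real analytic functions on $U$. Fix a finite tuple $w = (w^a)$ of such functions. Let $\cK_r \subset \cM$ be the field generated over $\Q$ by their derivatives of order at most $r$, and let $\cK = \bigcup \cK_r$. Let $\cA_r \subset \cK_r$ be the $\cK_{r-1}$-span of $1$ and the derivatives of order $r$. Then $\partial_i \cK_{r-1} \subset \cA_r$.

\begin{lemma} \label{algebralemma}
For all large $r$ there are derivatives $y_\mu$ of order $r$, algebraically independent over $\cK_{r-1}$, such that $D^r w = a_0 + \sum y_\mu a_\mu$ for arrays $a_0$ and $a_\mu$ with entries in $\cK_{r-1}$.
\end{lemma}
\begin{proof}
Order the symbols $\partial^\alpha w^a$ first by $|\alpha|$, then by $a$, and then lexicographically by $\alpha$. Differentiation preserves this ordering. Call a derivative \emph{dependent} if it is algebraic over the field generated by its predecessors. Let the $y_\mu$ be the remaining derivatives of order $r$. They are algebraically independent over $\cK_{r-1}$.

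Let $y$ be dependent. Clearing denominators in its minimal polynomial gives a relation $P = 0$ between $y$ and its predecessors, with $\partial P / \partial y \neq 0$ in $\cM$. Apply $\partial^\beta$ with $\beta \neq 0$, and let $r$ be the order of $\partial^\beta y$. The result expresses $\partial^\beta y$ as an affine function, over $\cK_{r-1}$, of its predecessors of order $r$. A subset of $\mathbb N^p$ has only finitely many minimal elements. So for large $r$ every dependent derivative of order $r$ arises in this way, and the lemma follows by induction along the ordering.
\end{proof}

Let $\Omega = \cM \otimes_\cK \Omega_{\cK/\Q}$ be the space of K\"ahler differentials. It is spanned over $\cM$ by symbols $\delta y$, for $y \in \cK$, subject to additivity and the Leibniz rule. Elements of $\cK$ are algebraically independent over $\Q$ exactly when their differentials are linearly independent. Hence the span $\Omega_r$ of $\delta \cK_r$ has dimension equal to the transcendence degree of $\cK_r$. We put $\Omega_r = 0$ for $r < 0$.

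The formula
\begin{equation*}
\partial_i (a \, \delta y) = (\partial_i a) \, \delta y + a \, \delta (\partial_i y)
\end{equation*}
defines commuting operators on $\Omega$, with $\partial_i \Omega_r \subset \Omega_{r+1}$. If $w$ satisfies a rational differential equation over $\Q$, then applying $\delta$ shows that $\delta w$ satisfies its linearization. The $\partial_i$ induce commuting $\cM$-linear operators $\zeta_i$ on
\begin{equation*}
\gr \Omega = \bigoplus_r \gr_r \Omega, \qquad \qquad \gr_r \Omega = \Omega_r / \Omega_{r-1} .
\end{equation*}
This makes $\gr \Omega$ a graded module over $\cM[\zeta_1, \ldots, \zeta_p]$, generated in degree zero by the $\delta w^a$.

\begin{thebibliography}{99}

\bibitem{AKM} B. Aslan, S. Karigiannis and J. Madnick, \emph{Calibrated geometry in hyperk\"ahler cones, 3-Sasakian manifolds, and twistor spaces}, arXiv:2308.11831.

\bibitem{BH} R. Bryant and R. Harvey, \emph{Submanifolds in hyper-K\"ahler geometry}, J. Amer. Math. Soc. \textbf{2} (1989), 1--31.

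\bibitem{Ca} E. Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 269--294.

\bibitem{DH} J. Dadok and F. R. Harvey, \emph{Calibrations and spinors}, Acta Math. \textbf{170} (1993), 83--120.

\bibitem{F} D. Fox, \emph{Cayley cones ruled by 2-planes: desingularization and implications of the twistor fibration}, Comm. Anal. Geom. \textbf{16} (2008), 937--968.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{IKM} M. Ionel, S. Karigiannis and M. Min-Oo, \emph{Bundle constructions of calibrated submanifolds in $\R^7$ and $\R^8$}, Math. Res. Lett. \textbf{12} (2005), 493--512; arXiv:math/0408005.

\bibitem{J} J. Johnson, \emph{K\"ahler differentials and differential algebra}, Ann. of Math. (2) \textbf{89} (1969), 92--98.

\bibitem{KL} S. Karigiannis and N. C.-H. Leung, \emph{Deformations of calibrated subbundles of Euclidean spaces via twisting by special sections}, Ann. Global Anal. Geom. \textbf{42} (2012), 371--389; arXiv:1108.6090.

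\bibitem{KM} S. Karigiannis and M. Min-Oo, \emph{Calibrated subbundles in noncompact manifolds of special holonomy}, Ann. Global Anal. Geom. \textbf{28} (2005), 371--394; arXiv:math/0412312.

\bibitem{Ko} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, New York, 1973.

\bibitem{L} J. Lotay, \emph{2-ruled calibrated 4-folds in $\R^7$ and $\R^8$}, J. London Math. Soc. (2) \textbf{74} (2006), 219--243; arXiv:math/0401125.

\bibitem{Me} R. M. Merkel, \emph{Deformations of calibrated subbundles in noncompact manifolds of special holonomy via twisting by special sections}, arXiv:2411.17648.

\end{thebibliography}

\end{document}
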